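# On algebraization and cyclic vectors for $p$-adic differential equations with Liouville exponents

Claude

*Autonomous unpublished manuscript*

## Contents

1. Introduction
2. The Robba condition and explicit bounds
3. The differential operators attached to a Liouville difference
4. The cyclic vector theorems
5. The non-algebraization theorem

## 1. Introduction

This article concerns the role of the non-Liouville hypothesis in the structure theory of $p$-adic differential equations.

Under this hypothesis on the exponents, Christol and Mebkhout proved the $p$-adic Fuchs theorem [C-M$_2$], the existence of lattices over the Robba ring, and the algebraization theorem ([C-M$_4$, 5.0-10]; see also the introduction of [DP]). The last result says that an overconvergent isocrystal on an affine open subset of a smooth proper curve comes from an algebraic connection.

The Fuchs theorem is known to fail without the hypothesis, but this only rules out *constant* connection matrices. To our knowledge, two questions have remained open. Is every overconvergent isocrystal on a curve algebraizable? Does every solvable differential module over the Robba ring have a cyclic vector, or at least a basis with bounded connection matrix? We show that both answers are negative, and we determine the exponents responsible.

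Let $K$ be a complete extension of $\mathbb Q_p$ and let $A\in\mathbb Z_p^d$. Call a differential module on an annulus *algebraic* if it has a basis in which the entries of the connection matrix are algebraic over $K(x)$.

THEOREM 5.2-1. *Suppose that $K$ is not locally compact and that some difference of two entries of $A$ is a Liouville number. There exist $R>1$ and a module on $0<|x|<R$, satisfying the Robba condition and of exponent $A$, which is not algebraic on any open subannulus of $R^{-1}<|x|<R$, even after extension of $K$.*

Such a module is an overconvergent isocrystal on $\mathbb G_m$. So over $W(\overline{\mathbb F}_p)[1/p]$, or over $\mathbb C_p$, there are overconvergent isocrystals of rank two that come from no algebraic connection, whatever singularities one allows. By the Fuchs theorem, the condition on $A$ is also necessary.

The local result holds over every base field.

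THEOREM 4.1-3. *The following conditions are equivalent:*

1) *no difference of two entries of $A$ is a Liouville number;*

2) *every module over the Robba ring satisfying the Robba condition and of exponent $A$ has a cyclic vector;*

3) *every such module has a basis with bounded connection matrix.*

This obstruction appears only at the boundary. On a compact subannulus, a module satisfying the Robba condition always has a cyclic vector after a finite extension of $K$ (Theorem 4.2-1).

Cyclic vectors exist over differential fields of characteristic zero with nonzero derivation [De, II.1.3], and Zariski locally over suitable differential rings [Ka]. Pulita [P] points out that their existence is often unknown in the $p$-adic setting, and proves it over Banach algebras when the connection matrix is small. Without the non-Liouville hypothesis, Kedlaya [Ke$_2$] and Wang [W] decompose a module along a Liouville partition of its exponent. Our obstructions lie inside one block of that decomposition.

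Our examples are triangular modules built from a lacunary series $\sum a_nx^n$, like the usual counterexamples to the Fuchs theorem. The difficulty is that nothing is known about a change of basis except that it converges. We construct polynomials $P_n$, depending only on $A$, such that $a_n$ can be read from one Laurent coefficient of the matrix of $P_n(\nabla)$ *in any basis*, up to a constant factor and an exponentially small error. A bounded matrix then limits the growth of the $a_n$, and an algebraic matrix imposes relations among them. We use the bounds of Dwork and Robba [D-R]. The technique of bounding the matrices of a sequence of differential operators from above and below appears in [C-M$_3$, §5].

We do not settle the algebraization question over finite extensions of $\mathbb Q_p$, where the situation is different. Proposition 5.3-1 gives a family that contains non-algebraizable modules over every field that is not locally compact, while all its members over $\mathbb Q_p$ are hypergeometric.

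Section 2 collects the known results that we use. Section 3 constructs the polynomials $P_n$. Section 4 treats cyclic vectors, and Section 5 treats algebraization.

## Notations

We normalize $|p|=p^{-1}$ and write $|k|_\infty$ for the usual absolute value of an integer. For an interval $I$ of positive reals, $\mathcal A_K(I)$ is the ring of Laurent series $g=\sum g_kx^k$ converging for $|x|\in I$, and $|g|_\rho=\max|g_k|\rho^k$. The norm of a vector or matrix is the maximum of the norms of its entries. The Robba ring is $\mathcal R_K=\bigcup_{r<1}\mathcal A_K(]r,1[)$, and $\mathcal R_K^b$ is its subring of series with bounded coefficients. All extensions of $K$ are complete.

Put $\theta=x\,d/dx$. A differential module is a free module of finite rank with an operator $\nabla$ satisfying the Leibniz rule for $\theta$. Its matrix $G$ in a basis $u_1,\dots,u_d$ is defined by $\nabla u_j=\sum_iG_{ij}u_i$. For a polynomial $P$, we define $P\{G\}$ by
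$$P(\nabla)u_j=\sum_iP\{G\}_{ij}\,u_i .$$
A basis over $\mathcal R_K$ is *bounded* if $G$ has entries in $\mathcal R_K^b$. A vector $v$ is *cyclic* if $v,\nabla v,\dots,\nabla^{d-1}v$ is a basis.

## 2. The Robba condition and explicit bounds

2.1. *Exponents.* A module over $\mathcal A_K(I)$ satisfies the *Robba condition* if, for every $\rho\in I$, its solutions at the generic point of radius $\rho$ converge in the open disc of radius $\rho$. Over $\mathcal R_K$ one requires this for $\rho$ close to $1$. Such a module is solvable.

A module of rank $d$ satisfying the Robba condition has an *exponent* $A\in\mathbb Z_p^d$, defined up to weak equivalence ([C-M$_2$], [Dw], [Ke$_1$, Ch. 13]). A successive extension of the rank one modules $\nabla e_i=\alpha_ie_i$, with $\alpha_i\in\mathbb Z_p$, satisfies the Robba condition and has exponent $(\alpha_1,\dots,\alpha_d)$.

An element $\alpha\in\mathbb Z_p\setminus\mathbb Z$ is a *Liouville number* if
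$$\liminf_{|n|_\infty\to\infty}|\alpha+n|^{1/|n|_\infty}<1 .$$

THEOREM 2.1-1 (the $p$-adic Fuchs theorem; [C-M$_2$], [Ke$_1$, 13.6.1]). *Let $M$ satisfy the Robba condition on an open annulus, with an exponent having no Liouville difference. Then $M$ has a basis whose matrix is constant, with eigenvalues in $\mathbb Z_p$.*

2.2. *Explicit bounds.* For $P\in\mathbb Q_p[T]$ put $\|P\|=\max_{a\in\mathbb Z_p}|P(a)|$. Write $P[a,b]=(P(a)-P(b))/(a-b)$, with $P[a,a]=P'(a)$.

LEMMA 2.2-1. *If $\deg P\le\nu$ and $a,b\in\mathbb Z_p$, then*
$$|P[a,b]|\le\nu\|P\|,\qquad |P[a,b]-P'(a)|\le\nu^2\|P\|\,|a-b| .$$

*Proof.* Write $P(a+T)=\sum_{k\le\nu}c_k\binom Tk$. The $c_k$ are finite differences of values of $P$, so $|c_k|\le\|P\|$. We have
$$P[a,a+T]=\sum_{1\le k\le\nu}\frac{c_k}{k}\binom{T-1}{k-1},$$
and $|1/k|\le\nu$. This gives the first inequality. Applying it to the polynomial $P[a,T]$ gives the second. ∎

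PROPOSITION 2.2-2. *Let $G$ be the matrix of a module of rank $d$ satisfying the Robba condition on $I$. If $\deg P\le\nu$ with $\nu\ge1$, then for $\rho\in I$*
$$|P\{G\}|_\rho\le\nu^{d-1}\,\|P\|\,\max(1,|G|_\rho)^{d-1}.$$

*Proof.* Let $G_k$ be the matrix of $x^k(d/dx)^k=\theta(\theta-1)\cdots(\theta-k+1)$. Then $|G_k|_\rho\le\max(1,|G|_\rho)^k$. The theorem of Dwork and Robba ([D-R]; [D-G-S, Ch. IV] for systems) states that
$$|G_k/k!|_\rho\le k^{d-1}\max_{0\le j<d}|G_j|_\rho\qquad(k\ge1).$$
Now expand $P$ in the polynomials $\binom Tk$. ∎

## 3. The differential operators attached to a Liouville difference

In this section $A=(\alpha_1,\dots,\alpha_d)\in\mathbb Z_p^d$ has a Liouville difference. After renumbering, $\alpha=\alpha_1-\alpha_2$ is not an integer and $\liminf_{n\to+\infty}|\alpha+n|^{1/n}<1$.

3.1. *The resonant integers.* For $n\ge1$, let $q_n$ be the least power of $p$ greater than $2n^2$. Among the numbers $\alpha_i+k$ with $|k|_\infty\le n^2$, choose one, $\beta_i(n)$, closest to $\alpha_2$.

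Choose an infinite set $N$ of positive integers along which $|\alpha+n|^{1/n}$ has a limit less than $1$ and each $|\beta_i(n)-\alpha_2|^{1/n}$ has a limit. Let $J$ be the set of $i$ for which this last limit is $1$. Fix $\eta<1$ greater than all of these limits that are less than $1$.

After removing finitely many elements of $N$, we have for every $n\in N$:
$$|\alpha+n|\le\eta^n<n^{-2},\qquad q_n\,p^{1-n^2}\le\eta^n,\qquad n\ge 2p+d,$$
$$|\beta_i(n)-\alpha_2|\le\eta^n\quad(i\notin J),\qquad \beta_i(n)\ne\alpha_2\quad(i\in J).$$
From now on, limits and estimates in $n$ are taken along $N$.

LEMMA 3.1-1. *If $m<n$ belong to $N$, then $n>m^2$ and $|\alpha+m|\ge1/n$.*

*Proof.* We have $1/n\le|n-m|\le\eta^m<m^{-2}$. Also $|\alpha+n|<1/n\le|n-m|$, so $|\alpha+m|=|n-m|$. ∎

3.2. *The polynomials $P_n$.*

*Definition* 3.2-1. For $n\in N$ put
$$E_n(T)=\binom{T-\alpha_2+q_n-1}{q_n-1},\qquad P_n(T)=(T-\alpha_2)\,E_n(T)^{n^2}\prod_{i\in J}\bigl(T-\beta_i(n)\bigr),$$
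and put $\delta_n=P_n'(\alpha_2)=\prod_{i\in J}(\alpha_2-\beta_i(n))$.

We have $\|P_n\|\le1$ and $\deg P_n\le 2pn^4+d\le n^5$. By the definition of $J$, the number $\delta_n\in\mathbb Z_p$ is nonzero and $|\delta_n|^{1/n}\to1$.

LEMMA 3.2-2. *Let $n\in N$ and $|k|_\infty\le n^2$. Then:*

1) $|P_n(\alpha_i+k)|\le\eta^n$ *for every $i$;*

2) $|P_n'(\alpha_2+k)|\le\eta^n$ *if $k\neq0$.*

*Proof.* Write $q=q_n$. The identity $\binom{z+q-1}{q-1}=\frac qz\binom{z+q-1}{q}$ shows that $|E_n(a)|\le p^{-1}$ for $a\in\mathbb Z_p$ with $a\not\equiv\alpha_2\pmod q$.

1) If $\alpha_i+k\not\equiv\alpha_2\pmod q$, then $|P_n(\alpha_i+k)|\le p^{-n^2}\le\eta^n$. Otherwise $k$ is the only integer in $[-n^2,n^2]$ satisfying the congruence, because $q>2n^2$. Hence $\alpha_i+k=\beta_i(n)$. If $i\in J$, this is a zero of $P_n$. If $i\notin J$, the factor $T-\alpha_2$ gives the bound.

2) Write $P_n=E_n^{n^2}Q$ with $Q\in\mathbb Z_p[T]$. Then $P_n'=E_n^{n^2-1}(n^2E_n'Q+E_nQ')$, and $\|E_n'\|\le q$ by Lemma 2.2-1. Since $k\not\equiv0\pmod q$, we get $|P_n'(\alpha_2+k)|\le q\,p^{1-n^2}\le\eta^n$. ∎

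3.3. *Recovering the coefficients of an extension.* Let $I$ be an open interval and let $f=\sum_{m\in N}a_mx^m\in\mathcal A_K(I)$.

*Definition* 3.3-1. The module $M_f$ has basis $e_1,\dots,e_d$, with
$$\nabla e_i=\alpha_ie_i\quad(i\ne2),\qquad \nabla e_2=\alpha_2e_2+fe_1 .$$

It satisfies the Robba condition and has exponent $A$. Since $\alpha\notin\mathbb Z$, adding a polynomial to $f$ does not change its isomorphism class. Norms on $M_f$ are computed in the basis $(e_i)$.

For a $d\times d$ matrix $G$, indices $i,j$ and $l\in\mathbb Z$, let $\Phi_n^{ijl}(G)$ denote the coefficient of $x^{n+l}$ in $P_n\{G\}_{ij}$.

THEOREM 3.3-2. *Let $u_1,\dots,u_d$ be any basis of $M_f$ over $\mathcal A_K(I)$. After multiplying the basis by a suitable power of $x$, its matrix $G$ has the following property. There exist $i,j,l$ and $\kappa\in K^\times$ such that, for every $\rho\in I$,*
$$\bigl|\Phi_n^{ijl}(G)-\kappa\,\delta_na_n\bigr|=O\bigl(n^{10}(\eta/\rho)^n\bigr).$$

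Multiplying a basis by $x^h$ adds the scalar $h$ to its matrix. This preserves boundedness and algebraicity.

LEMMA 3.3-3. *Let $s=\sum_{i,k}s_{i,k}x^ke_i\in M_f$ and $\rho\in I$. Then*
$$\bigl|P_n(\nabla)s-s_{2,0}\,\delta_na_n\,x^ne_1\bigr|_\rho=O(n^{10}\eta^n).$$

*Proof.* For every polynomial $P$ we have
$$P(\nabla)s=\sum_{i,k}s_{i,k}P(\alpha_i+k)\,x^ke_i+\sum_{k}\sum_{m\in N}s_{2,k}\,a_m\,P[\alpha_2+k,\ \alpha_1+k+m]\,x^{k+m}e_1 ,$$
as one checks for $P=T^h$ by induction on $h$. Since $I$ is open, there are $C\ge1$ and $\tau<1$ such that
$$|s_{i,k}|\rho^k\le C\tau^{|k|_\infty},\qquad |a_m|\rho^m\le C\tau^m .$$

Take $P=P_n$. If $m>n$, then $m>n^2$ by Lemma 3.1-1. So by Lemma 2.2-1, every term with $|k|_\infty>n^2/2$ or with $m>n$ has norm at most $C^2n^5\tau^{n^2/2}=O(\eta^n)$.

Now let $|k|_\infty\le n^2/2$. The terms of the first sum have norm at most $C\eta^n$, by Lemma 3.2-2. In the second sum, the two arguments of the divided difference differ by $\alpha+m$. There are two cases.

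If $m<n$, Lemmas 3.1-1 and 3.2-2 give
$$|P_n[\alpha_2+k,\ \alpha_1+k+m]|\le n\,\eta^n .$$

If $m=n$, Lemma 2.2-1 gives
$$|P_n[\alpha_2+k,\ \alpha_1+k+n]-P_n'(\alpha_2+k)|\le n^{10}\eta^n .$$
Here $P_n'(\alpha_2+k)$ equals $\delta_n$ for $k=0$, and has absolute value at most $\eta^n$ otherwise. The lemma follows. ∎

*Proof of Theorem* 3.3-2. Some $u_j$ has a nonzero $e_2$-coordinate. Multiply the basis by a power of $x$ so that this coordinate has a nonzero constant term $c$. In the new basis, choose $i$ and $l$ such that the coefficient $b$ of $x^l$ in the $u_i$-coordinate of $e_1$ is nonzero.

For $v\in M_f$, let $\ell_n(v)$ be the coefficient of $x^{n+l}$ in the $u_i$-coordinate of $v$. Then $|\ell_n(v)|\le C_\rho\,\rho^{-n}|v|_\rho$, with $C_\rho$ independent of $n$ and $v$. Moreover,
$$\ell_n(x^ne_1)=b,\qquad \ell_n\bigl(P_n(\nabla)u_j\bigr)=\Phi_n^{ijl}(G).$$
Lemma 3.3-3 with $s=u_j$ gives the result, with $\kappa=bc$. ∎

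## 4. The cyclic vector theorems

4.1. *The case of the Robba ring.*

LEMMA 4.1-1. *Let $M$ be a solvable module over $\mathcal R_K$. If $M$ has a cyclic vector, it has a bounded basis. The converse holds if $K$ is discretely valued.*

*Proof.* Let $v$ be cyclic, and write $\nabla^dv=\sum_{i<d}c_i\nabla^iv$. If some $|c_i|_\rho>1$, the generic radius of convergence at $\rho$ is less than $p^{-1/(p-1)}\rho$ ([C-D, 1.5]). Solvability excludes this for $\rho$ close to $1$. So the cyclic basis is bounded.

If $K$ is discretely valued, then $\mathcal R_K^b$ is a field and [De, II.1.3] gives the converse. ∎

PROPOSITION 4.1-2. *With the notation of Section 3, let $f=\sum_{n\in N}a_nx^n\in\mathcal R_K$. If $M_f$ has a bounded basis, then*
$$|\delta_na_n|=O\bigl(n^{5(d-1)}\bigr).$$

*Proof.* The basis is defined on some interval $I=\,]r,1[$. Apply Theorem 3.3-2 to it. Proposition 2.2-2, with $\rho\to1$, shows that all Laurent coefficients of $P_n\{G\}$ are $O(n^{5(d-1)})$, uniformly. This applies in particular to $\Phi_n^{ijl}(G)$.

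On the other hand, Theorem 3.3-2 with $\rho>\eta$ shows that $\Phi_n^{ijl}(G)-\kappa\delta_na_n$ tends to $0$. ∎

THEOREM 4.1-3. *For $A\in\mathbb Z_p^d$, the following conditions are equivalent:*

1) *$A$ has no Liouville difference;*

2) *every module over $\mathcal R_K$ satisfying the Robba condition and of exponent $A$ has a cyclic vector;*

3) *every such module has a bounded basis.*

*If they fail, there is a counterexample defined over $\mathbb Q_p$ that remains one over every extension.*

*Proof.* Assume 1). By Theorem 2.1-1, the module has a constant matrix in Jordan form. Multiply the basis vectors of each block by a common power of $x$, so that different blocks have different eigenvalues. The resulting constant matrix has a cyclic vector in $K^d$, and this vector is cyclic for $\nabla$. This proves 2).

Lemma 4.1-1 shows that 2) implies 3).

Suppose that 1) fails. With the notation of Section 3, put
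$$a_n=\delta_n^{-1}\,p^{-\lfloor\sqrt n\rfloor}\in\mathbb Q_p\qquad(n\in N).$$
Since $|a_n|^{1/n}\to1$, the series $f$ converges in the open unit disc. But $|\delta_na_n|=p^{\lfloor\sqrt n\rfloor}$ is not polynomially bounded. By Proposition 4.1-2, $M_f$ has no bounded basis over any $K$. ∎

*Example* 4.1-4. Define
$$n_0=p^2,\qquad n_{j+1}=n_j+p^{5n_j},\qquad \alpha=-\lim_j n_j\in\mathbb Z_p .$$
Then $|\alpha+n_j|=p^{-5n_j}$. For $A=(\alpha,0)$, we may take for $N$ all but finitely many of the $n_j$, and $\eta=p^{-9/2}$. The set $J$ is empty, so $\delta_n=1$. Hence the module
$$\nabla e_1=\alpha e_1,\qquad \nabla e_2=\Bigl(\sum_jp^{-\lfloor\sqrt{n_j}\rfloor}x^{n_j}\Bigr)e_1$$
is solvable, but it is not defined by any monic second order operator over the Robba ring.

*Remark* 4.1-5. Let $K$ be discretely valued. At a missing rational point of a smooth curve, an overconvergent isocrystal gives a module over $\mathcal R_K$ by extension of scalars from the field $\mathcal R_K^b$. So the modules above are not the local monodromy modules of any overconvergent isocrystal on a curve.

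4.2. *The case of a compact annulus.*

THEOREM 4.2-1. *Let $M$ satisfy the Robba condition on an open interval $I$, and let $I_0\subset I$ be a compact interval. Then $M$ has a cyclic vector over $\mathcal A_{K'}(I_0)$ for some finite extension $K'/K$.*

*Proof.* Choose compact intervals $I_0\subset I_1\subset I_2\subset I$, each in the interior of the next.

We use Dwork's construction of the exponent ([Dw], [Ke$_1$, §13.5]). For $\zeta^{p^m}=1$, the operator $\zeta^*=\sum_k(\zeta-1)^k\binom\nabla k$ commutes with $\nabla$ and is semilinear for $x\mapsto\zeta x$. There exist $\alpha_1,\dots,\alpha_d\in\mathbb Z_p$ and, for each $m$, vectors $v_1,\dots,v_d$ over $I_2$ such that
$$\zeta^*v_j=\zeta^{\alpha_j}v_j,\qquad |S|_\rho\le p^{O(m)},\qquad|\det S|_\rho\ge1\qquad(\rho\in I_2).$$
Here $S$ is the matrix of the $v_j$ in a fixed basis. Below, $m$ is large and the implied constants do not depend on $m$.

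By Theorem 2.1-1, $\bigwedge^dM$ has a basis $e$ with $\nabla e=\beta e$ and $\beta\in\mathbb Z_p$. Write $v_1\wedge\dots\wedge v_d=ge$. The action of $\zeta^*$ shows that the exponents of $x$ occurring in $g$ lie in one class modulo $p^m$.

The function $\log|g|_\rho$ is convex in $\log\rho$ and is $O(m)$ on $I_2$. So the exponents of the monomials that are dominant at a point of $I_1$ are $O(m)$. They therefore coincide, and $g$ is a unit on $I_1$. Thus $(v_j)$ is a basis on $I_1$. Its matrix $G$ has norm $p^{O(m)}$, and $G_{ij}$ involves only monomials $x^k$ with $k\equiv\alpha_j-\alpha_i\pmod{p^m}$.

Let $\langle a\rangle$ be the least $|k|_\infty$ with $k\equiv a\pmod{p^m}$. By the pigeonhole principle, there is $L=m^{2^h}$, with $0\le h\le d^2$, such that no $\langle\alpha_j-\alpha_i\rangle$ lies in $]L,L^2]$. Then $\langle\alpha_j-\alpha_i\rangle\le L$ is an equivalence relation on the indices.

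Choose a representative of each class. Multiply each $v_j$ by $x^{k_j}$, with $|k_j|_\infty\le L$, so that its character becomes that of its representative. Since $p^m>L^2$, every nonconstant monomial $x^k$ in the new matrix has $|k|_\infty>L^2$. This matrix has norm $p^{O(L)}$ on $I_1$. It is therefore of the form $G_0+\Xi$, with $G_0$ constant and
$$|G_0|\le p^{O(L)},\qquad |\Xi|_\rho\le p^{-cL^2}\quad(\rho\in I_0),$$
for some $c>0$ independent of $m$.

Over a finite extension $K'$, make $G_0$ upper triangular by a change of basis in $\mathrm{GL}_d(\mathcal O_{K'})$. Let $\lambda_j$ be its diagonal entries. Choose successively integers $0\le h_j<d$ such that the numbers $\mu_j=\lambda_j+h_j$ are at mutual distance at least $1/d$. This is possible because each earlier $\mu_i$ excludes at most one value of $h_j$.

Multiply the $j$-th basis vector by $p^{\,j\lceil L^{3/2}\rceil}x^{h_j}$. The matrix becomes $\mathrm{diag}(\mu_j)$ plus a matrix of norm at most $p^{O(L)-L^{3/2}}$ on $I_0$.

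Let $v$ be the sum of the basis vectors. The determinant of $v,\nabla v,\dots,\nabla^{d-1}v$ differs from $\prod_{i<j}(\mu_j-\mu_i)$ by a function of norm at most $p^{O(L)-L^{3/2}}$. The product has absolute value at least $d^{-d^2}$. So the determinant is a unit on $I_0$ for large $m$. ∎

## 5. The non-algebraization theorem

5.1. *Families of algebraic matrices.* We first show that algebraic matrices fall into countably many families, each depending on finitely many parameters.

LEMMA 5.1-1. *For every integer $B\ge2$, there are an integer $D=D(B)$ and matrices*
$$G_{B,h}\in\mathrm M_d\bigl(\mathbb Z[\Lambda_1,\dots,\Lambda_D][x^{\pm1}]\bigr)\qquad(h\ge0)$$
*with the following property. Let $K'$ be an extension of $\mathbb Q_p$, let $I$ be an open interval, and let $G\in\mathrm M_d(\mathcal A_{K'}(I))$ have entries algebraic over $K'(x)$. Then there is $\rho\in I\cap\mathbb Q$ such that, for every large $B$, some $\lambda\in K'^{D}$ satisfies*
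$$(*)\qquad |G|_\rho\le B,\qquad |G-G_{B,h}(\lambda)|_\rho\le(1-1/B)^h\quad\text{for all }h\ge0 .$$

*Proof.* For each entry $g$ of $G$, take a nonzero $F\in K'[x][Y]$ of least degree in $Y$ with $F(g)=0$. Then $F'(g)\ne0$, where $F'=\partial F/\partial Y$.

A nonzero analytic function has a strictly dominant monomial outside a discrete set of radii. Choose a rational $\rho\in I$ at which all the functions $F'(g)$ have one. After dividing $F$ by that monomial, we have $F\in K'[x^{\pm1}][Y]$ and $|F'(g)-1|_\rho<1$.

Take $\varepsilon\in K'$ with $0<|\varepsilon|\le1$, and a Laurent polynomial $g_0$ with $|g-g_0|_\rho<|\varepsilon|$. Then $y=(g-g_0)/\varepsilon$ has norm less than $1$ and is a fixed point of
$$Q(Y)=Y-\varepsilon^{-1}F(g_0+\varepsilon Y)=\sum_jQ_jY^j,\qquad Q_j\in K'[x^{\pm1}] .$$
For small $\varepsilon$, Taylor's formula gives $|Q_j|_\rho<1$ for $j\ge1$. The equation $y=Q(y)$ then gives $|Q_0|_\rho<1$.

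Let $B$ be large enough that $|G|_\rho\le B$, that all $|Q_j|_\rho\le1-1/B$, and that $B$ bounds the degrees of $g_0$ and $Q$ in $x$, $x^{-1}$ and $Y$. Then $Q$ is a contraction of the unit ball, with ratio at most $1-1/B$. Put $y_0=0$ and $y_{h+1}=Q(y_h)$. We obtain
$$|g-(g_0+\varepsilon y_h)|_\rho\le(1-1/B)^h .$$

Finally, $g_0+\varepsilon y_h$ is a universal polynomial over $\mathbb Z$ in $x^{\pm1}$, in $\varepsilon$, and in the coefficients of $g_0$ and $Q$. Take for $\lambda$ the list of these constants over all the entries of $G$. ∎

5.2. *Non-algebraizable isocrystals.*

THEOREM 5.2-1. *Suppose that $K$ is not locally compact and that $A\in\mathbb Z_p^d$ has a Liouville difference. There exist $R>1$ and a module $M$ over $\mathcal A_K(]0,R[)$, satisfying the Robba condition and of exponent $A$, with the following property. For every extension $K'/K$ and every nonempty open interval $I\subset\,]R^{-1},R[$, the module $M\otimes\mathcal A_{K'}(I)$ is not algebraic.*

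LEMMA 5.2-2. *Suppose that $K$ is not locally compact, and let $H\in\mathbb Q_p[T_1,\dots,T_r]$ be nonzero. There exist $t_1,\dots,t_r\in K$, with $p^{-1}\le|t_i|\le1$, such that $H(t')\ne0$ for every point $t'$, over any extension of $K$, satisfying $|t_i'-t_i|<p^{-1}$ for all $i$.*

*Proof.* Write $H=\sum c_\mu T^\mu$. For $t'$ as in the statement, we have $|t'^\mu-t^\mu|<|t^\mu|$. So it suffices to find $t$ with $|H(t)|=\max_\mu|c_\mu t^\mu|$.

If the residue field is infinite, scale $H$ so that $\max|c_\mu|=1$, and choose units at which the reduction of $H$ does not vanish. Otherwise $|K^\times|$ is dense. We can then choose the $|t_i|$ so that the nonzero numbers $|c_\mu t^\mu|$ are pairwise distinct. ∎

*Proof of Theorem* 5.2-1. Use the notation of Section 3. Fix $R>1$ with $R^2\eta<1$. For $n\in N$, let $w_n$ be the power of $p$ with $p^{-1}R^{-n}<|w_n|\le R^{-n}$. We shall take $M=M_f$, where
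$$f=\sum_{n\in N}w_nt_nx^n,\qquad t_n\in K,\quad p^{-1}\le|t_n|\le1 .$$
This series converges for $|x|<R$. It remains to choose the $t_n$.

Call *type* a tuple $\sigma=(\rho,B,i,j,l)$, where $\rho$ is a positive rational number, $B\ge2$ is an integer, $1\le i,j\le d$ and $l\in\mathbb Z$. There are countably many types.

The entries of $P_n\{G\}$ are polynomials over $\mathbb Q_p$ in the entries of $G$ and their $\theta$-derivatives, and $\theta$ does not increase $|\cdot|_\rho$. So $\Phi_n^{ijl}$ is Lipschitz on the ball $|G|_\rho\le B$, with a constant depending only on $\sigma$ and $n$. For $h$ large in terms of $\sigma$ and $n$, the polynomial
$$\psi_{\sigma,n}=(\delta_nw_n)^{-1}\,\Phi_n^{ijl}(G_{B,h})\in\mathbb Q_p[\Lambda_1,\dots,\Lambda_D]$$
therefore satisfies
$$(**)\qquad \bigl|\psi_{\sigma,n}(\lambda)-(\delta_nw_n)^{-1}\Phi_n^{ijl}(G)\bigr|<\frac1{pB}$$
for every pair $(G,\lambda)$ satisfying $(*)$, over any field $K'$.

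Choose pairwise disjoint subsets $S(\sigma,\nu)\subset N$, indexed by the types $\sigma$ and the integers $\nu\ge0$, with $S(\sigma,\nu)$ of cardinality $D(B)+2$.

Let $S=S(\sigma,\nu)$, and let $Z$ be a new variable. The $D+2$ polynomials $Z\psi_{\sigma,n}$, for $n\in S$, involve only $D+1$ variables, so they are algebraically dependent. Taking a homogeneous component of a relation, we obtain a nonzero homogeneous polynomial $H_S$ over $\mathbb Q_p$ with
$$H_S\bigl((\psi_{\sigma,n})_{n\in S}\bigr)=0 .$$
Choose $(t_n)_{n\in S}$ by applying Lemma 5.2-2 to $H_S$. Put $t_n=1$ for the remaining $n\in N$.

Suppose now that $M_f$ has a basis over $\mathcal A_{K'}(I)$ with algebraic matrix $G$. Normalize this basis as in Theorem 3.3-2, which provides $i,j,l$ and $\kappa\in K'^\times$. By Lemma 5.1-1, choose $\rho\in I$, $B$ and $\lambda$ satisfying $(*)$, with $B$ so large that $|\kappa|\ge1/B$. Let $\sigma=(\rho,B,i,j,l)$.

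Since $\rho>R^{-1}$, Theorem 3.3-2 gives
$$\bigl|(\delta_nw_n)^{-1}\Phi_n^{ijl}(G)-\kappa t_n\bigr|=O\bigl(n^{10}\,|\delta_n|^{-1}(R^2\eta)^n\bigr).$$
The right side tends to $0$. Together with $(**)$, this shows that $t_n'=\psi_{\sigma,n}(\lambda)/\kappa$ satisfies $|t_n'-t_n|<p^{-1}$ for all large $n\in N$.

For large $\nu$, this inequality holds for every $n$ in $S=S(\sigma,\nu)$. The choice of the $t_n$ gives $H_S((t'_n)_{n\in S})\ne0$. But $H_S$ is homogeneous and vanishes at $(\psi_{\sigma,n}(\lambda))_{n\in S}$. This is a contradiction. ∎

COROLLARY 5.2-3. *Suppose that $K$ is not locally compact, and let $A\in\mathbb Z_p^d$. Consider the overconvergent isocrystals on $\mathbb G_m$ defined by modules of exponent $A$ satisfying the Robba condition on an open annulus containing $|x|=1$. They all come from algebraic connections on open subsets of $\mathbb P^1_K$ if and only if $A$ has no Liouville difference.*

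*Proof.* If $A$ has no Liouville difference, Theorem 2.1-1 gives a constant matrix, hence an algebraic connection on $\mathbb G_m$.

Otherwise take the module of Theorem 5.2-1. An algebraic connection has a basis with rational matrix outside a finite set of points. An isomorphism with it near $|x|=1$ would make our module algebraic on a subannulus avoiding these points. ∎

5.3. *The case of $\mathbb Q_p$.* Take $\alpha$ and $n_j$ as in Example 4.1-4, and $A=(\alpha,0)$. In the proof of Theorem 5.2-1 we may choose $R=p^2$. So over any $K$ that is not locally compact, some series
$$f=\sum_jp^{2n_j}t_jx^{n_j},\qquad |t_j|\le1,$$
gives a non-algebraizable module $M_f$. Over $\mathbb Q_p$, the digits of a single exponent can encode the whole sequence $(t_j)$.

PROPOSITION 5.3-1. *If all the $t_j$ lie in $\mathbb Z_p$, there is $\gamma\in\mathbb Z_p$ such that $M_f$ has, on $0<|x|<p$, a basis with matrix*
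$$\begin{pmatrix}\alpha+\dfrac{\gamma px}{1+px}&1\\[2mm]0&0\end{pmatrix}.$$

*Proof.* For integers $0\le k<n$ we have
$$\binom{k+z}{n}=\frac{\pm z}{n\binom{n-1}{k}}\prod_{0\le i<n,\ i\ne k}\Bigl(1+\frac z{k-i}\Bigr).$$
Let $t\in\mathbb Z_p$. Solving $\binom{k+z}{n}=p^nt$ for the factor $z$ gives a fixed point equation on $p^n\mathbb Z_p$, with Lipschitz constant at most $np^{-n}<1$. So the equation has a solution $z\in p^n\mathbb Z_p$.

Start with $k_0=0$. Given $k_j<n_j$, choose $\gamma_j\equiv k_j\pmod{p^{n_j}}$ with $\binom{\gamma_j}{n_j}=p^{n_j}t_j$. Let $k_{j+1}$ be the least nonnegative residue of $\gamma_j$ modulo $p^{5n_j}$. Then $k_{j+1}<n_{j+1}$, so the construction continues. Since $n_{j+1}\ge5n_j$, the $\gamma_j$ converge to some $\gamma\in\mathbb Z_p$, with $\gamma\equiv\gamma_j\pmod{p^{5n_j}}$ for every $j$.

Put $g=(1+px)^\gamma$, which is a unit on $|x|<p$. Let $\varphi=\sum\varphi_nx^n$ be the formal solution of $(\theta+\alpha)\varphi=f-g$. By Lemma 2.2-1,
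$$|\varphi_{n_j}|=p^{5n_j}\,p^{-n_j}\Bigl|\binom{\gamma_j}{n_j}-\binom{\gamma}{n_j}\Bigr|\le n_j\,p^{-n_j}.$$
If $n_j<n<n_{j+1}$, then $|n-n_j|>p^{-5n_j}$. Hence $|\alpha+n|=|n-n_j|\ge1/n$, and again $|\varphi_n|\le np^{-n}$.

So $\varphi$ converges for $|x|<p$. The basis $ge_1,\ e_2-\varphi e_1$ has the stated matrix. ∎

*Remark* 5.3-2. If the $t_j$ are units, the extension $M_f$ does not split near $|x|=1$. So the failure of the Fuchs theorem does not by itself prevent algebraization. We do not know whether every overconvergent isocrystal on a curve is algebraizable when $K$ is finite over $\mathbb Q_p$.
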